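# A coin-tossing proof of the Thouless formula for random non-Hermitian Jacobi matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldsheid and Khoruzhenko proved that the eigenvalue distribution of an i.i.d. non-Hermitian Jacobi matrix converges almost surely, and that the limit satisfies the Thouless formula and is log-Hölder continuous. We give a short proof that uses neither Furstenberg's theorem nor large deviation estimates for matrix products. The main step is elementary. After the randomness is reduced to coin tosses, at most one outcome of the last few tosses can make the characteristic polynomial abnormally small. The proof needs only first logarithmic moments and no non-degeneracy assumption.

## 1. Introduction

### The theorem

Let $v_j=(a_j,b_j,c_j)$, $j\ge1$, be i.i.d. random vectors in $\mathbb C^3$ with $a_jc_j\ne0$. Let

$$
J_n=\begin{pmatrix}b_1&c_1&&\\ a_2&b_2&\ddots&\\ &\ddots&\ddots&c_{n-1}\\ &&a_n&b_n\end{pmatrix},
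$$

and let $\mu_n$ be the normalized counting measure of its eigenvalues, with multiplicity. Our only assumption is

$$
\mathbb E\log M(v_1)<\infty,\qquad M(a,b,c):=1+|a|+|b|+|c|+|a|^{-1}+|c|^{-1}. \tag{1}
$$

Let $f_j=f_j(z)$ solve

$$
a_jf_{j-1}+b_jf_j+c_jf_{j+1}=zf_j,\qquad f_0=0,\quad f_1=1.
$$

Put

$$
h(a,b,c)=\begin{pmatrix}z-b&-a\\ c&0\end{pmatrix},\qquad g_j=\frac{h(v_j)}{c_j},\qquad S_n=g_n\cdots g_1,\qquad y_n=S_ne_1=\binom{f_{n+1}}{f_n},
$$

where $e_1=(1,0)^T$. We use Euclidean norms and the associated operator norm. Directly from the entries,

$$
\|h(v)\|\le(1+|z|)M(v),\qquad \|g_j^{\pm1}\|\le(1+|z|)M(v_j)^2. \tag{2}
$$

By (1), (2) and subadditivity, the Lyapunov exponent

$$
\gamma(z)=\lim_{n\to\infty}\frac1n\,\mathbb E\log\|S_n(z)\|
$$

exists and is finite for every $z$. Lemma 1 below shows that $\gamma$ is subharmonic. It also shows that, for every $z$, $\gamma(z)$ is the almost sure limit of $\frac1n\log\|y_n(z)\|$, which is the definition used in [GK].

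**Theorem.** *Assume (1). Then $\mu=\frac1{2\pi}\Delta\gamma$ is a probability measure, and the following hold.*

**(a)** *Almost surely, $\mu_n\to\mu$ weakly.*

**(b)** *(Thouless formula.) For every $z\in\mathbb C$,*
$$
\gamma(z)=\int\log|z-\zeta|\,d\mu(\zeta)-\mathbb E\log|c_1|.
$$

**(c)** *For every $z_0\in\mathbb C$ and $0<\delta<1$,*
$$
\mu\{\zeta:|\zeta-z_0|\le\delta\}\le\frac{C(z_0,\delta)}{\log(1/\delta)},
$$
*where $C(z_0,\delta)\to0$ as $\delta\to0$.*

**(d)** *Almost surely, $\frac1n\log|f_{n+1}(z)|\to\gamma(z)$ for Lebesgue almost every $z$.*

### Previous results

Goldsheid and Khoruzhenko [GK] proved (a)–(c), their main theorem, together with (d). They assumed that $v_1$ is non-constant and that $\mathbb E\,M(v_1)^\alpha<\infty$ for some $\alpha>0$, which implies (1).

The difficulty lies in (d). Ergodic theory gives the growth of the vector $y_n$, but the eigenvalues are the zeros of its first coordinate. One must show that this coordinate is not exponentially smaller than $\|y_n\|$ for infinitely many $n$. For this, [GK] uses:

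- a check that, for almost every $z$, the transfer matrices preserve no probability measure on the projective line;
- Furstenberg's theorem that the two Lyapunov exponents are then distinct [F], adapted to complex matrices;
- an exponential large deviation theorem for matrix products (see [BL]);
- an estimate on the singular directions of $S_n^{-1}$.

The large eigenvalues are then controlled with Weyl's majorant theorem.

Later work offers other routes through the general theory of matrix products. Deroin and Dujardin [DD] proved related equidistribution theorems for holomorphic families in $\mathrm{PSL}_2(\mathbb C)$, again using large deviations. For strongly irreducible and proximal products, the strong law of large numbers for individual entries holds under a second logarithmic moment by Xiao, Grama and Liu [XGL], who build on Benoist and Quint [BQ]. Péneau [P, §1.2] proved it under a first logarithmic moment, using Schottky measures and a pivoting construction. Once strong irreducibility and proximality are checked, his theorem gives (d) under (1). These general theorems contain the difficulty described above, and their proofs are substantial. I know of no earlier proof of the theorem of [GK] that avoids this theory.

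### What is new

The contribution is the proof. The four ingredients listed above are replaced by Section 3, which uses no result about random matrix products. It computes the leading coefficient of one polynomial and then applies the ordinary strong law and the Borel–Cantelli lemma. Weyl's theorem is replaced by averaging a trivial determinant bound over a circle. The weaker hypothesis (1) is a by-product.

Several ideas are borrowed.

- Extracting fair coins from an arbitrary distribution goes back to Kolmogorov; see [AGKW].
- Separating words of length $k$ at scale $e^{-Ck^2}$ for almost every parameter is in the spirit of Kaloshin and Rodnianski [KR].
- The second assertion of Lemma 1 is a special case of results of Furstenberg and Kifer [FK]. We prove it directly.
- The passage from potentials to measures follows the strategy of Widom [W] and [GK].
- The subharmonicity of $\gamma$ and the deduction of (c) from (b) are due to Craig and Simon [CS].

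### What we quote

Besides textbook probability, we use the following basic facts of potential theory [Ra]:

- Decreasing limits of subharmonic functions are subharmonic.
- Subharmonic functions that agree almost everywhere agree everywhere.
- $\Delta\log|z|=2\pi\delta_0$.
- The mean of $\log|z-\zeta|$ over the circle $|z|=R$ is $\log\max(R,|\zeta|)$.

In Lemma 1 only, we also use the multiplicative ergodic theorem, which [GK] already uses to define $\gamma$.

**Oseledets' theorem** [O, Ru]. *Let $g_j\in \mathrm{GL}_2(\mathbb C)$ be i.i.d. with $\mathbb E\log^+\|g_1^{\pm1}\|<\infty$. Put $S_n=g_n\cdots g_1$ and $\gamma=\lim\frac1n\mathbb E\log\|S_n\|$. There is a subspace $V\subset\mathbb C^2$, depending measurably on $(g_j)$ and of non-random dimension $0$ or $1$, such that almost surely the limit $\lim\frac1n\log\|S_ny\|$ exists for all $y\neq0$, equals $\gamma$ for $y\notin V$, and is smaller than $\gamma$ for $y\in V$.*

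## 2. The Lyapunov exponent

**Lemma 1.** *The function $\gamma$ is subharmonic. For every $z$, almost surely $\frac1n\log\|y_n(z)\|\to\gamma(z)$.*

*Proof.* The function $\log\|S_n(z)\|$ is continuous and subharmonic in $z$. By (1), (2), dominated convergence and Fubini's theorem, so is $\gamma_n=\frac1n\mathbb E\log\|S_n\|$. Submultiplicativity gives $\gamma_{2n}\le\gamma_n$. Thus $\gamma$ is the decreasing limit of the $\gamma_{2^m}$ and is subharmonic.

Now fix $z$. We must show that $\mathbb P(e_1\in V)=0$. Suppose not. Then $V$ is a random line whose law has an atom. Let $q$ be the largest mass of an atom.

Let $V_n$ be the line associated with the shifted sequence $g_{n+1},g_{n+2},\dots$. It has the law of $V$ and is independent of $g_1,\dots,g_n$. Also, $e_1\in V$ if and only if $S_ne_1\in V_n$. Hence

$$
\mathbb P(e_1\in V\mid g_1,\dots,g_n)\le q.
$$

By Lévy's zero–one law, the left side tends to $1$ almost surely on the event $\{e_1\in V\}$. So $q=1$, and therefore $V=V_1=\mathbb Ce_1$ almost surely. This forces $g_1e_1\in\mathbb Ce_1$, which is false because the second coordinate of $g_1e_1$ is $1$. ∎

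## 3. The first coordinate is not exponentially small

Put $\rho_n(z)=|f_{n+1}(z)|/\|y_n(z)\|\in[0,1]$.

**Proposition 2.** *Almost surely, $\frac1n\log\rho_n(z)\to0$ for almost every $z$.*

We first need a deterministic computation. For a word $w=(v_1,\dots,v_k)$ of triples $v_i=(a_i,b_i,c_i)$ with $a_ic_i\ne0$, let

$$
H_w=h(v_k)\cdots h(v_1),
$$

and let $\xi_w$ be the first row of $H_w$. For two words of length $k$, define the polynomial

$$
D_{w,w'}(z)=\det\begin{pmatrix}\xi_w\\ \xi_{w'}\end{pmatrix}.
$$

Primes mark quantities belonging to $w'$.

**Lemma 3.** *Let $x$ be the coordinate $a$, $b$ or $c$, and put $s=0$, $1$ or $2$ respectively. Suppose that each coordinate preceding $x$ in the order $a,b,c$ takes one value throughout $w$ and $w'$. Suppose also that the words first differ at a position $j<k$, and that $x(v_j)\ne x(v_j')$. Then $D_{w,w'}$ has degree less than $2k$ and leading coefficient*

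$$
\bigl(x(v_j)-x(v_j')\bigr)\,a_j^{\,s}\prod_{i<j}a_ic_i .
$$

*Proof.* Write the first row of $h(v_k)\cdots h(v_i)$ as $(P_i,-Q_i)$. With $P_{k+1}=1$ and $Q_{k+1}=0$, we have

$$
P_i=(z-b_i)P_{i+1}-c_iQ_{i+1},\qquad Q_i=a_iP_{i+1}.
$$

So $P_i$ is monic of degree $k-i+1$, and $m_i:=Q_i/P_i=a_i/z+O(z^{-2})$ as $z\to\infty$, for $i\le k$. Since $j<k$,

$$
m_j=\frac{a_j}{z-b_j-c_jm_{j+1}}
=\frac{a_j}{z}+\frac{a_jb_j}{z^2}+\frac{a_j(b_j^2+c_ja_{j+1})}{z^3}+O(z^{-4}).
$$

In each of the three cases, the hypotheses therefore give

$$
m_j-m_j'=\bigl(x(v_j)-x(v_j')\bigr)\,a_j^{\,s}\,z^{-s-1}+O(z^{-s-2}).
$$

The matrices $H_w$ and $H_{w'}$ share the right factor $h(v_{j-1})\cdots h(v_1)$, and $\det h(v_i)=a_ic_i$. Hence

$$
D_{w,w'}=P_jP_j'\,(m_j-m_j')\prod_{i<j}a_ic_i,
$$

and the claim follows. ∎

*Proof of Proposition 2.* Suppose first that $v_1=(a,b,c)$ is constant, a case excluded in [GK]. For $z$ off the segment $b+2\sqrt{ac}\,[-1,1]$, the roots of $c\lambda^2-(z-b)\lambda+a$ satisfy $|\lambda_+|>|\lambda_-|$. Then $f_n=(\lambda_+^n-\lambda_-^n)/(\lambda_+-\lambda_-)$, so $\rho_n$ has a positive limit.

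From now on $v_1$ is non-constant. Let $x$ be the first of the coordinates $a,b,c$ that is not almost surely constant.

**Step 1: reduction to coin tosses.** Let $u_j^0,u_j^1$, $j\ge1$, be independent copies of $v_1$. Call the site $j$ *active* if

$$
|x(u_j^0)-x(u_j^1)|\ge\eta,
$$

where $\eta>0$ is chosen so that this event has probability $p>0$. At an inactive site put $v_j=u_j^0$. At an active site choose $v_j\in\{u_j^0,u_j^1\}$ by an independent fair coin. Being active is symmetric in $u_j^0$ and $u_j^1$, so the resulting $v_j$ are i.i.d. with the correct law. We work with this realization.

Define

$$
k=k_n=\lceil n^{1/3}\rceil,\qquad I_n=\{n-k+1,\dots,n\},\qquad \Lambda_n=\prod_{j\in I_n}M(u_j^0)M(u_j^1),
$$

and let $N_n$ be the number of active sites in $I_n\setminus\{n\}$. Almost surely,

$$
\sum_n2^{-N_n}<\infty\qquad\text{and}\qquad\log\Lambda_n=o(n). \tag{3}
$$

The first statement holds because $\mathbb E\,2^{-N_n}=(1-p/2)^{k_n-1}$ is summable. The second follows from (1) and the strong law of large numbers, applied to the partial sums up to $n$ and up to $n-k$.

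Fix a realization of all the $u_j^0,u_j^1$ for which (3) holds and the coordinates preceding $x$ take their constant values. Only the coins remain random.

**Step 2: different endings are separated for almost every $z$.** Call a possible value of the word $(v_j)_{j\in I_n}$ an *ending*. There are at most $2^k$ endings.

Consider two distinct endings $w,w'$ with the same last letter. They first differ at an active site other than $n$. By Lemma 3, $D_{w,w'}$ has fewer than $2k$ zeros, and its leading coefficient has modulus at least $\eta\Lambda_n^{-2}$.

Let $Z_n$ be the union of the discs of radius $3^{-k}$ centred at the zeros of all these polynomials. Its area is at most $4^k\cdot2k\cdot\pi9^{-k}$, which is summable in $n$. So almost every $z$ lies in only finitely many $Z_n$.

Fix such a $z$. Factoring the polynomials gives, for all large $n$ and all such pairs $w,w'$,

$$
|D_{w,w'}(z)|\ge\eta\,\Lambda_n^{-2}\,3^{-2k^2}=e^{-o(n)}. \tag{4}
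$$

**Step 3: at most one ending is bad.** Fix $\varepsilon>0$. Condition on all coins outside $I_n\setminus\{n\}$. This determines the unit vector $y=y_{n-k}/\|y_{n-k}\|$. It leaves $2^{N_n}$ distinct, equally likely endings, all with the same last letter.

If the ending is $w$, then $y_n$ is a nonzero multiple of $H_wy$, so

$$
\rho_n=\frac{|\xi_wy|}{\|H_wy\|}.
$$

Call $w$ *bad* if this ratio is at most $e^{-\varepsilon n}$. By (2) and (3),

$$
\|\xi_w\|\le\|H_w\|\le L_n:=(1+|z|)^k\Lambda_n=e^{o(n)}.
$$

A bad ending therefore satisfies $|\xi_wy|\le e^{-\varepsilon n}L_n$.

Suppose that two distinct endings $w,w'$ are bad. Complete $y$ to an orthonormal basis $y,y^\perp$. Then

$$
|D_{w,w'}(z)|=\bigl|(\xi_wy)(\xi_{w'}y^\perp)-(\xi_wy^\perp)(\xi_{w'}y)\bigr|
\le2e^{-\varepsilon n}L_n^2=e^{-\varepsilon n+o(n)}.
$$

This contradicts (4) for all $n\ge n_0$, where $n_0$ does not depend on the coins. Thus at most one of the $2^{N_n}$ endings is bad, and

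$$
\mathbb P_{\rm coins}\bigl(\rho_n(z)\le e^{-\varepsilon n}\bigr)\le2^{-N_n}\qquad(n\ge n_0).
$$

These probabilities are summable by (3). Apply the Borel–Cantelli lemma with $\varepsilon=1,\frac12,\frac13,\dots$. Since $\rho_n\le1$, we get $\frac1n\log\rho_n(z)\to0$ for almost every sequence of coins.

This holds for almost every $(u_j^0,u_j^1)_{j\ge1}$ and then for almost every $z$. The set on which convergence holds is jointly measurable, so Fubini's theorem completes the proof. ∎

## 4. Proof of the theorem

**Part (d).** Since $|f_{n+1}|=\rho_n\|y_n\|$, this follows from Lemma 1, Fubini's theorem and Proposition 2.

**Parts (a) and (b).** For a probability measure $\sigma$ with $\int\log^+|\zeta|\,d\sigma<\infty$, and for $r>0$, put

$$
U_\sigma(z)=\int\log|z-\zeta|\,d\sigma(\zeta),\qquad
U_\sigma^r(z)=\int\log\max(|z-\zeta|,r)\,d\sigma(\zeta).
$$

The functions $U^r_\sigma$ are continuous and subharmonic, and they decrease to $U_\sigma$ as $r\downarrow0$. By Tonelli's theorem,

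$$
\|U_\sigma^r-U_\sigma\|_{L^1(\mathbb C)}=\int_{|z|<r}\log\frac r{|z|}\,d^2z=\frac{\pi r^2}{2}. \tag{5}
$$

So $U_\sigma$ is subharmonic and locally integrable, and $\Delta U_\sigma=2\pi\sigma$.

We have $\det(z-J_n)=c_1\cdots c_n\,f_{n+1}(z)$, because both sides satisfy the same three-term recurrence and initial conditions. Hence, by (d) and the strong law, almost surely

$$
U_{\mu_n}(z)=\frac1n\log|\det(z-J_n)|\longrightarrow\phi(z):=\gamma(z)+\mathbb E\log|c_1|
\quad\text{for almost every }z. \tag{6}
$$

Next we bound the tails of $\mu_n$. The modulus of a determinant is at most the product of the $\ell^1$ norms of its rows, so

$$
U_{\mu_n}(z)\le\frac1n\sum_{j=1}^n\log\bigl(|z|+M(v_j)\bigr).
$$

Average over the circle $|z|=R$ and subtract $\log R$. This gives

$$
\int\log^+\frac{|\zeta|}R\,d\mu_n(\zeta)\le\frac1n\sum_{j=1}^n\log\Bigl(1+\frac{M(v_j)}R\Bigr).
$$

Almost surely, for every positive integer $R$, the right side tends to $\mathbb E\log(1+M(v_1)/R)$. By (1) and dominated convergence, this expectation tends to $0$ as $R\to\infty$. Since $\log|\zeta|\le2\log(|\zeta|/R)$ for $|\zeta|\ge R^2$, almost surely

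$$
\lim_{R\to\infty}\ \limsup_{n\to\infty}\int_{|\zeta|\ge R^2}\log|\zeta|\,d\mu_n(\zeta)=0. \tag{7}
$$

Fix a realization satisfying (6) and (7). By (7), the sequence $(\mu_n)$ is tight and $\log^+|\zeta|$ is uniformly integrable with respect to it.

Let $\sigma$ be the weak limit of any convergent subsequence. Then $\sigma$ is a probability measure with $\int\log^+|\zeta|\,d\sigma<\infty$. Along the subsequence, $U^r_{\mu_n}(z)\to U^r_\sigma(z)$ for every $z$ and $r$, because the integrand is continuous and grows logarithmically. Fatou's lemma, (5) and (6) give

$$
\|U^r_\sigma-\phi\|_{L^1(\mathbb C)}\le\liminf\|U^r_{\mu_n}-U_{\mu_n}\|_{L^1(\mathbb C)}=\frac{\pi r^2}2 .
$$

Using (5) once more, $\|U_\sigma-\phi\|_{L^1(\mathbb C)}\le\pi r^2$ for every $r>0$. So $U_\sigma=\phi$ almost everywhere. Both functions are subharmonic, and hence

$$
U_\sigma(z)=\gamma(z)+\mathbb E\log|c_1|\qquad\text{for every }z\in\mathbb C. \tag{8}
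$$

Taking Laplacians gives $\sigma=\frac1{2\pi}\Delta\gamma=\mu$. Thus $\mu$ is a probability measure and is the only limit point of the tight sequence $(\mu_n)$. This proves (a), and (8) is (b).

**Part (c).** We have shown that $\int\log^+|\zeta|\,d\mu<\infty$, and $\gamma(z_0)$ is finite. By (b), the function $\zeta\mapsto\log|\zeta-z_0|$ is therefore $\mu$-integrable. In particular $\mu(\{z_0\})=0$. For $0<\delta<1$,

$$
\mu\{|\zeta-z_0|\le\delta\}\,\log\frac1\delta\le C(z_0,\delta):=\int_{|\zeta-z_0|\le\delta}\log\frac1{|\zeta-z_0|}\,d\mu(\zeta),
$$

and $C(z_0,\delta)\to0$ as $\delta\to0$ by dominated convergence. ∎
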